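\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\al}{\alpha}
\newcommand{\tht}{\theta}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of the Higher Order Szeg\H{o} Theorem in $\ell^4$]
{Coefficients of Schur Functions and a Short Proof of the Higher Order Szeg\H{o} Theorem in $\ell^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a probability measure on the unit circle with infinite support, absolutely continuous density $w$, and Verblunsky coefficients $\al\in\ell^4$. Golinskii and Zlato\v{s} showed that for every polynomial $Q$,
\[
|Q(e^{i\tht})|^2\log w(\tht)\in L^1(d\tht)\quad\Leftrightarrow\quad \bar Q(S)\al\in\ell^2,
\]
where $S$ is the left shift and $\bar Q$ has the conjugate coefficients. We give a short elementary proof. It replaces $w$ by $1-|f|^2$, with $f$ the Schur function, and consists of one step of Schur's algorithm, an induction on Taylor coefficients, and Fatou's lemma for series. The same computation gives their expansion of the Fourier coefficients of $\log w$.
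\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the relation between a measure on the unit circle and the recurrence coefficients of its orthogonal polynomials. The general theory can be found in \cite{Sim1}. We fix a probability measure
\[
d\mu(\tht)=w(\tht)\,\frac{d\tht}{2\pi}+d\mu_{\rm sing}(\tht)
\]
on $\partial\bbD$ whose support is infinite. Its monic orthogonal polynomials obey
\[
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\al_n\Phi_n^*(z),\qquad \Phi_n^*(z)\equiv z^n\,\overline{\Phi_n(1/\bar z)},
\]
and the numbers $\al_n\in\bbD$ are called its {\it Verblunsky coefficients}. Every sequence $\al=\{\al_n\}_{n\ge0}$ in $\bbD$ comes from exactly one such measure.

The model for all results below is {\it Szeg\H{o}'s Theorem}, by which $\log w$ is integrable exactly when $\al\in\ell^2$. Its higher order versions insert a weight $|Q|^2$. To state them, let $S\al\equiv(\al_1,\al_2,\dots)$ and
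\[
Q(z)\equiv\sum_{m=0}^N q_mz^m,\qquad \{\bar Q(S)\al\}_k\equiv\sum_{m=0}^N\bar q_m\al_{k+m}.
\]
For $Q$ with all zeros on $\partial\bbD$, of largest multiplicity $d$, Simon \cite{Sim1} conjectured that $|Q|^2\log w$ is integrable if and only if $\bar Q(S)\al\in\ell^2$ and $\al\in\ell^{2d+2}$. He proved this for $N=1$, and Simon and Zlato\v{s} \cite{SZ} for $N=2$. Lukic \cite{Luk} disproved the general statement and proposed a revision, to which a recent preprint of Yan \cite{Yan2} gives a counterexample. Inside $\ell^4$, however, there is a complete answer, and our purpose is to give a simple proof of it.

\begin{theorem}[{Golinskii--Zlato\v{s} \cite[Theorem 1.4]{GZ}}]\label{T.1.1}
Let $Q$ be any complex polynomial. If $\al\in\ell^4$, then
\begin{equation}\label{1.1}
|Q(e^{i\tht})|^2\log w(\tht)\in L^1(d\tht)\quad\Leftrightarrow\quad \bar Q(S)\al\in\ell^2.
\end{equation}
\end{theorem}

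{\it Remark.} Nothing is assumed about the zeros of $Q$ or about $\mu_{\rm sing}$.
\smallskip

We know of two earlier proofs. The original one computes all coefficients of $\Phi_n^*$, passes to the logarithm, and shows by a combinatorial argument ending in Lerch's identity that the non-local terms cancel. It then derives a sum rule from Simon's relative Szeg\H{o} function and the semi-continuity of entropy. (Du \cite{Du} develops the coefficient formulas further.) The second proof, due to Yan \cite{Yan1}, starts from the sum rule that Breuer, Simon, and Zeitouni \cite{BSZ} obtained from large deviations for random unitary matrices, and expands the traces of matrix powers that occur in it. An earlier sum rule in terms of traces is due to Denisov and Kupin \cite{DK}.

The proof given here uses none of these tools, nor Szeg\H{o}'s Theorem itself. We work with the Schur function $f$ of $\mu$ and the quantity
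\[
-\int|Q|^2\log(1-|f|^2)\,\frac{d\tht}{2\pi}=\sum_{j\ge1}\frac1j\,\|Qf^j\|_{H^2}^2.
\]
One step of Schur's algorithm changes it by a function of $N+1$ consecutive $\al_k$, so no non-local terms ever appear. And since it is a sum of squares of Taylor coefficients, its positivity is evident and its semi-continuity is just Fatou's lemma.

Several of the ideas are old. For $Q\equiv1$ this quantity was evaluated by Boyd \cite{Boyd}, and Khrushchev \cite{Khr} made systematic use of Schur's algorithm in the theory of orthogonal polynomials. The identity \eqref{2.3} below is classical and also underlies the relative Szeg\H{o} function \cite[Section 2.9]{Sim1}. The scheme of combining a step-by-step sum rule with semi-continuity is that of Killip and Simon \cite{KS}, and we complete the square in Lemma \ref{L.3.1} as in \cite{GZ}. Our contribution is to run this scheme on the weighted version of Boyd's integral, where each step takes a few lines.

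As a by-product we recover the estimate for the Fourier coefficients $w_m\equiv\int e^{-im\tht}\log w(\tht)\frac{d\tht}{2\pi}$ on which the original proof rests. We do not need it for Theorem \ref{T.1.1}.

\begin{theorem}[{\cite[Theorem 1.2]{GZ}}]\label{T.1.2}
For each $m\ge1$ there is a constant $C_m$ such that every $\al\in\ell^2$ satisfies
\[
\bigg|w_m-\al_{m-1}+\sum_{k\ge0}\bar\al_k\al_{k+m}\bigg|\le C_m\bigg(\sum_{k<m}|\al_k|^2+\sum_{k\ge m}|\al_k|^4\bigg).
\]
\end{theorem}

Section \ref{S2} recalls the classical facts we use and finds the leading terms of the Taylor coefficients of $f$. Theorem \ref{T.1.1} is proved in Section \ref{S3}, and Theorem \ref{T.1.2} in Section \ref{S4}.

\section{Coefficients of the Schur Function in Terms of Verblunsky Coefficients}\label{S2}

The {\it Schur function} of the measure with Verblunsky coefficients $\al$ is the analytic function $f_\al:\bbD\to\bbD$ given by
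\[
\frac{1+zf_\al(z)}{1-zf_\al(z)}=\int\frac{e^{i\tht}+z}{e^{i\tht}-z}\,d\mu(\tht).
\]
The zero sequence belongs to $d\tht/2\pi$ and has $f_\al\equiv0$. We use two textbook facts. The first is Geronimus' theorem \cite[Theorem 3.1.4]{Sim1}, which says that
\begin{equation}\label{2.1}
f_\al=\frac{\al_0+zf_{S\al}}{1+u_\al},\qquad\text{where } u_\al\equiv\bar\al_0zf_{S\al}.
\end{equation}
The second is that the Poisson integral of $\mu$ has radial limit $w$ almost everywhere (see \cite[Section 1.3]{Sim1}), that is,
\begin{equation}\label{2.2}
w=\frac{1-|f_\al|^2}{|1-zf_\al|^2}\qquad\text{a.e. on }\partial\bbD.
\end{equation}

Since $\Real(1-zf_\al)>0$ in $\bbD$, the function $\log(1-zf_\al)$ has bounded imaginary part and hence lies in $H^2$. In particular, $\log|1-zf_\al|\in L^1(d\tht)$. The function $\log(1+u_\al)$ is even bounded, because $|u_\al|\le|\al_0|<1$. Finally, \eqref{2.1} and the identity $|1+\bar a\zeta|^2-|a+\zeta|^2=(1-|a|^2)(1-|\zeta|^2)$ give
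\begin{equation}\label{2.3}
1-|f_\al|^2=\frac{(1-|\al_0|^2)(1-|f_{S\al}|^2)}{|1+u_\al|^2}\qquad\text{a.e. on }\partial\bbD.
\end{equation}

We write $[g]_m$ for the coefficient of $z^m$ in the Taylor series of $g$. The symbol $O_d(\al_0,\dots,\al_m)$ stands for a polynomial in $\al_0,\bar\al_0,\dots,\al_m,\bar\al_m$, with coefficients independent of $\al$, all of whose monomials have degree at least $d$. As $|\al_j|<1$, its modulus is at most a constant times $\sum_{j=0}^m|\al_j|^d$. The first half of the next lemma goes back to Schur \cite{Sch}.

\begin{lemma}\label{L.2.1}
We have
\begin{alignat}{2}
[f_\al]_m&=\al_m+O_3(\al_0,\dots,\al_m)&\qquad&(m\ge0),\label{2.4}\\
[\log(1+u_\al)]_m&=\bar\al_0\al_m+O_4(\al_0,\dots,\al_m)&&(m\ge1).\label{2.5}
\end{alignat}
\end{lemma}

\begin{proof}
By \eqref{2.1}, $f_\al=\al_0+zf_{S\al}-\bar\al_0zf_\al f_{S\al}$. Thus $[f_\al]_0=\al_0$ and
\[
[f_\al]_m=[f_{S\al}]_{m-1}-\bar\al_0\sum_{i+j=m-1}[f_\al]_i\,[f_{S\al}]_j\qquad(m\ge1),
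\]
and \eqref{2.4} follows by induction on $m$. Consequently $[u_\al]_0=0$ and $[u_\al]_m=\bar\al_0\al_m+O_4(\al_0,\dots,\al_m)$ for $m\ge1$. In $\log(1+u_\al)=u_\al-\frac12u_\al^2+\cdots$, the powers $u_\al^2,\dots,u_\al^m$ therefore contribute $O_4(\al_0,\dots,\al_m)$ to the coefficient of $z^m$, and higher powers contribute nothing. This is \eqref{2.5}.
\end{proof}

\section{The Higher Order Szeg\H{o} Theorem in $\ell^4$}\label{S3}

Both sides of \eqref{1.1} hold if $Q\equiv0$, so fix $Q\not\equiv0$ and define
\[
E(\al)\equiv-\int|Q(e^{i\tht})|^2\log\big(1-|f_\al(e^{i\tht})|^2\big)\,\frac{d\tht}{2\pi}\in[0,\infty].
\]
By \eqref{2.2} and the integrability of $\log|1-zf_\al|$,
\begin{equation}\label{3.1}
|Q|^2\log w\in L^1(d\tht)\quad\Leftrightarrow\quad E(\al)<\infty.
\end{equation}
We also let $q\equiv\sum_m|q_m|$ and
\[
\sigma(\al)\equiv1+\sum_{k\ge0}\frac{|\al_k|^4}{1-|\al_k|^2}.
\]
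This is finite for $\al\in\ell^4$, since then $\sup_k|\al_k|<1$. We begin with a step-by-step sum rule.

\begin{lemma}\label{L.3.1}
There is a constant $C$, depending only on $Q$, such that for all $\al\in\ell^4$ and $n\ge1$,
\begin{equation}\label{3.2}
E(\al)=E(S^n\al)+\sum_{k=0}^{n-1}\big|\{\bar Q(S)\al\}_k\big|^2+r_n,\qquad|r_n|\le C\sigma(\al).
\end{equation}
Here both sides may equal $+\infty$.
\end{lemma}

\begin{proof}
On $\partial\bbD$ we have $|Q|^2=p_0+\sum_{m=1}^N(p_mz^m+\bar p_mz^{-m})$ with $p_m\equiv\sum_jq_{j+m}\bar q_j$. Take $-\log$ of \eqref{2.3}, multiply by $|Q|^2$, and integrate. Since $\log(1+u_\al)$ is bounded, analytic, and zero at the origin, we get
\begin{equation}\label{3.3}
E(\al)=E(S\al)-p_0\log(1-|\al_0|^2)+2\Real\sum_{m=1}^N\bar p_m\,[\log(1+u_\al)]_m.
\end{equation}
Apply this to $\al,S\al,\dots,S^{n-1}\al$ in turn, and use \eqref{2.5} together with $0\le-\log(1-t)-t\le t^2/(1-t)$ for $0\le t<1$. Each $\al_k$ enters at most $N+1$ of the steps, so the errors add up to at most $C'\sigma(\al)$, with $C'$ depending only on $Q$. Up to this error, $E(\al)$ is $E(S^n\al)$ plus
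\begin{equation}\label{3.4}
\sum_{k=0}^{n-1}\bigg(p_0|\al_k|^2+2\Real\sum_{m=1}^N\bar p_m\,\bar\al_k\al_{k+m}\bigg).
\end{equation}
On the other hand,
\[
\sum_{k=0}^{n-1}\big|\{\bar Q(S)\al\}_k\big|^2=\sum_{i,j=0}^N\bar q_iq_j\sum_{k=0}^{n-1}\al_{k+i}\bar\al_{k+j}.
\]
Lowering both subscripts in the inner sum by $\min(i,j)$ changes that sum by at most $2N$, and turns the whole expression into \eqref{3.4}. So \eqref{3.2} holds with $C\equiv C'+2Nq^2$.
\end{proof}

Next we compare $\al$ with its truncations $\al^{[n]}\equiv(\al_0,\dots,\al_{n-1},0,0,\dots)$.

\begin{lemma}\label{L.3.2}
For any $\al$ we have $E(\al)\le\liminf_{n\to\infty}E(\al^{[n]})$.
\end{lemma}

\begin{proof}
The series $-\log(1-t)=\sum_{j\ge1}t^j/j$, monotone convergence, and Parseval's identity give
\[
E(\al)=\sum_{j\ge1}\sum_{m\ge0}\frac1j\,\big|[Qf_\al^{\,j}]_m\big|^2.
\]
By \eqref{2.4}, the term with indices $(j,m)$ depends only on $\al_0,\dots,\al_m$. It is thus the same for $\al^{[n]}$ as for $\al$ once $n>m$. All terms are non-negative, and the claim follows from Fatou's lemma.
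\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}]
By \eqref{3.1}, we must show that $E(\al)$ and $\|\bar Q(S)\al\|_{\ell^2}^2$ are finite together. Dropping $E(S^n\al)\ge0$ from \eqref{3.2} and letting $n\to\infty$ gives
\[
\|\bar Q(S)\al\|_{\ell^2}^2\le E(\al)+C\sigma(\al).
\]
For the converse, apply \eqref{3.2} to $\al^{[n]}$. We have $E(S^n\al^{[n]})=E(0)=0$ and $\sigma(\al^{[n]})\le\sigma(\al)$. Moreover, $\{\bar Q(S)\al^{[n]}\}_k=\{\bar Q(S)\al\}_k$ for $k<n-N$, and each of the at most $N$ remaining terms of the sum is at most $q^2$. Lemma \ref{L.3.2} now yields
\[
E(\al)\le\liminf_{n\to\infty}E(\al^{[n]})\le\|\bar Q(S)\al\|_{\ell^2}^2+Nq^2+C\sigma(\al).\qedhere
\]
\end{proof}

\section{Fourier Coefficients of $\log w$}\label{S4}

We close by showing that Theorem \ref{T.1.2} follows from the same identities.

\begin{proof}[Proof of Theorem \ref{T.1.2}]
Take $Q\equiv1$, so that \eqref{3.3} reads $E(\al)=E(S\al)-\log(1-|\al_0|^2)$. Iterating this for truncations and using Lemma \ref{L.3.2}, we obtain $E(\al)\le-\sum_{k\ge0}\log(1-|\al_k|^2)$. For $\al\in\ell^2$, this bound applied to $S^n\al$ shows that $\log(1-|f_{S^n\al}|^2)\to0$ in $L^1(d\tht)$. Hence \eqref{2.2} and repeated use of \eqref{2.3} give
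\[
\log w=-2\Real\log(1-zf_\al)+\sum_{k\ge0}\Big(\log(1-|\al_k|^2)-2\Real\log(1+u_{S^k\al})\Big)
\]
with convergence in $L^1(d\tht)$. For $g\in H^2$ and $m\ge1$, the $m^{\rm th}$ Fourier coefficient of $2\Real g$ is $[g]_m$. Therefore
\begin{equation}\label{4.1}
w_m=-[\log(1-zf_\al)]_m-\sum_{k\ge0}[\log(1+u_{S^k\al})]_m.
\end{equation}
By \eqref{2.4}, $-[\log(1-zf_\al)]_m=\al_{m-1}+O_2(\al_0,\dots,\al_{m-1})$. By \eqref{2.5}, the $k^{\rm th}$ term of the sum is $\bar\al_k\al_{k+m}+O_4(\al_k,\dots,\al_{k+m})$. Adding up the remainders proves the theorem.
\end{proof}

{\it Remark.} Formula \eqref{4.1} writes $w_m$ as a single sum of polynomials in $m+1$ consecutive Verblunsky coefficients. This explains the locality that \cite[Theorem 2.4]{GZ} obtains through cancellation.

\begin{thebibliography}{99}

\bibitem{Boyd} D.~W.~Boyd, {\it Schur's algorithm for bounded holomorphic functions}, Bull. London Math. Soc. {\bf 11} (1979), 145--150.

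\bibitem{BSZ} J.~Breuer, B.~Simon, and O.~Zeitouni, {\it Large deviations and the Lukic conjecture}, Duke Math. J. {\bf 167} (2018), 2857--2902.

\bibitem{DK} S.~Denisov and S.~Kupin, {\it Asymptotics of the orthogonal polynomials for the Szeg\H{o} class with a polynomial weight}, J. Approx. Theory {\bf 139} (2006), 8--28.

\bibitem{Du} Z.~Du, {\it Sum rules and Simon spectral gem problem on higher order Szeg\H{o} theorems}, preprint, arXiv:2312.01323.

\bibitem{GZ} L.~Golinskii and A.~Zlato\v{s}, {\it Coefficients of orthogonal polynomials on the unit circle and higher-order Szeg\H{o} theorems}, Constr. Approx. {\bf 26} (2007), 361--382. Theorem numbers refer to arXiv:math/0509192.

\bibitem{Khr} S.~Khrushchev, {\it Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb{T})$}, J. Approx. Theory {\bf 108} (2001), 161--248.

\bibitem{KS} R.~Killip and B.~Simon, {\it Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. {\bf 158} (2003), 253--321.

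\bibitem{Luk} M.~Lukic, {\it On a conjecture for higher-order Szeg\H{o} theorems}, Constr. Approx. {\bf 38} (2013), 161--169.

\bibitem{Sch} I.~Schur, {\it \"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind, I}, J. Reine Angew. Math. {\bf 147} (1917), 205--232.

\bibitem{Sim1} B.~Simon, {\it Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, AMS Colloquium Publications 54.1, American Mathematical Society, Providence, RI, 2005.

\bibitem{SZ} B.~Simon and A.~Zlato\v{s}, {\it Higher-order Szeg\H{o} theorems with two singular points}, J. Approx. Theory {\bf 134} (2005), 114--129.

\bibitem{Yan1} J.~Yan, {\it An algebra model for the higher-order sum rules}, Constr. Approx. {\bf 48} (2018), 453--471.

\bibitem{Yan2} J.~Yan, {\it A mixed-resonance counterexample to the Lukic conjecture}, preprint, arXiv:2607.26419.

\end{thebibliography}

\end{document}
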